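# Exponential Sensitivity and a Sharp Chaos Threshold in the Stick-Slip Peeling of an Adhesive Tape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential-algebraic equation (DAE) for a tape pulled off a rotating spool is studied with a general N-shaped adhesion law. Its index never exceeds two. It nevertheless shows exponential sensitivity over successive stick-slip cycles, governed by one dimensionless compliance $\delta$. For a light spool, the return map is shown to converge in $C^1$, away from grazing, to an explicit planar map. Let the pull velocity lie a small distance $\eta$ above the onset of stick-slip. If $\delta<2/3$, the DAE has a horseshoe on at least a constant times $\eta^{-(2-3\delta)/4}$ symbols, which survives when the tape is given a small mass. If $\delta>2/3$, the solutions in a prescribed disc of initial data are attracted to a single cycle. Both statements hold under one nondegeneracy condition, outside an arbitrarily small set of oscillation phases.

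## 1 Introduction

A tape pulled off a spool at constant speed alternately sticks and slips over a window of speeds. The measured force ranges from a regular sawtooth to waveforms that have been classified as chaotic [2, 3]. Hong and Yue [4] computed chaotic solutions of the equations of motion, but they imposed the velocity jumps externally, and their conclusion was disputed in [5]. De, Maybhate and Ananthakrishna [5] integrated the equations as a DAE and found positive Lyapunov exponents, in particular for light spools. The jumps were later obtained from the inertia of the tape [6].

Mishra, Parida and Raha [1] sought a structural explanation. They argued that the index becomes arbitrarily high near maximal adhesion, making the peeling velocity exponentially fast and highly sensitive. They also proposed a homogenized equation, without a convergence theorem. We know of no proof that the peeling equations are chaotic for any parameter values. This leaves open what the local time scale is, which reduced model provably approximates the DAE, and when the sensitivity is exponential.

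In this work we show (i) that the index is at most two, which corrects [1], (ii) that an explicit homogenized map approximates the DAE for a light spool, (iii) that near onset there is a sharp threshold $\delta=2/3$ between horseshoes of unbounded entropy and an attracting cycle, and (iv) that the horseshoes persist when the jumps are resolved by tape inertia. The main result is (iii), Theorem 3.

Item (i) is a short application of the theory of impasse points [7]. The fast spool oscillation and its effect on the jumps were described approximately in [5]. Square-root singularities as a source of chaos go back to Nordmark [8], and stretching by phase shear in kicked oscillators to Zaslavsky [9]. Horseshoes have been proved for externally forced relaxation and friction oscillators [10, 11]. The present system is autonomous, and its horseshoe uses only transversal jumps. We use covering relations as in [12].

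## 2 The Peeling Model

The spool has radius $R$ and moment of inertia $I$. The tape has stiffness $k$ and is pulled at speed $V$ from a point at distance $l>R$ from the axis. The unknowns are the peel front angle $\alpha$, the angular velocity $\omega$, the stretch $u$ and the peeling velocity $v$. The model of [1] is

$$
\dot\alpha=\omega-\frac vR,\qquad I\dot\omega=-RsF,\qquad 
\dot u=s\Big(1+\frac uL\Big)(R\omega-v)+V-v,\qquad (1+s)F=\phi(v), \tag{1}
$$

where $L=(R^2+l^2-2Rl\cos\alpha)^{1/2}$, $s=l\sin\alpha/L$ and $F=ku/(L-u)$. We work in the physical domain $0<u<L$, $\cos\alpha>R/l$. There $|s|<1$ and

$$ds/d\alpha=l(l\cos\alpha-R)(l-R\cos\alpha)/L^3>0 .$$

Put $a=R\alpha$, $w=R\omega$, $\varepsilon=\sqrt I/R$ and $x=(a,w,F)$. Since $\dot L=s(w-v)$, system (1) is exactly

$$
\dot a=w-v,\qquad \varepsilon^2\dot w=-s(a)F,\qquad \dot F=K\,[V-v+s(a)(w-v)],\qquad G:=(1+s)F=\phi(v), \tag{2}
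$$

with $K=(k+F)^2/(kL)$. As functions of $a$, $s$ is odd and $K$ is even. Write $\sigma=s'(0)=l/(R(l-R))$ and $K_0(F)=K|_{a=0}$.

**Assumption A.** The law $\phi$ is smooth near $[v_0,v_3]$, where $0<v_0<v_1<v_2<v_3$. It satisfies $\phi'>0$ on $[v_0,v_1)\cup(v_2,v_3]$, $\phi'<0$ on $(v_1,v_2)$, and $\phi''(v_1)<0<\phi''(v_2)$. Moreover

$$\phi(v_0)=\phi(v_2)=G_->0,\qquad \phi(v_1)=\phi(v_3)=G_+ .$$

We call $v_1,v_2$ the *folds*, and define

$$
\gamma(v)=\frac{\sigma\phi(v)}{K_0(\phi(v))}=\frac lR\,\frac{k\phi(v)}{(k+\phi(v))^2},\qquad \delta=\gamma(v_1). \tag{3}
$$

### 2.1 Structure of the model

Write the differential part of (2) as $\dot x=f(x,v)$. In [1] the local index is one plus the order, as $\tau\to0$, of the Schur complement $J=-\phi'(v)+\tau G_x(\mathrm{Id}-\tau f_x)^{-1}f_v$.

**Theorem 1.** *This index is two at the folds and one elsewhere. Suppose a solution reaches a fold $v_j$ at time $t_*$ with $\dot G(t_*)\ne0$. Then, as $t\uparrow t_*$,*

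$$|v-v_j|\sim|2\dot G(t_*)/\phi''(v_j)|^{1/2}\,|t-t_*|^{1/2},\qquad |x(t)-x(t_*)|\asymp|v-v_j|^2 ,$$

*and no continuation with continuous $v$ exists.*

*Proof.* From (2), $G_xf_v=\partial\dot G/\partial v=-B$, where $B=(1+s)^2K+s'F>0$. Hence $J=-\phi'(v)-\tau B+O(\tau^2)$ has order zero or one. Near $t_*$ the constraint reads

$$\dot G(t_*)(t-t_*)(1+o(1))=\tfrac12\phi''(v_j)(v-v_j)^2(1+o(1)).$$

This gives the first asymptotic relation and cannot hold for $t>t_*$. The second relation follows because $\dot x(t_*)\neq0$. ∎

The higher orders in Lemma 3 of [1] arise when $\phi'(v)$ cancels the first terms of the series in $\tau$. That requires the point to move with $\tau$. It does not happen at any fixed point.

### 2.2 Solutions with jumps

A solution follows the *stick branch* $v<v_1$ until $G$ first equals $G_+$. Then $v$ jumps from $v_1$ to $v_3$, with $x$ continuous. The solution follows the *slip branch* $v>v_2$ until $G$ first equals $G_-$, and then $v$ jumps from $v_2$ to $v_0$. This rule determines a unique forward solution. It is justified for the horseshoe orbits in Section 5.3.

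A jump is *transversal* if $\dot G\ne0$ just before it. Passage through a transversal jump depends smoothly on the data. Indeed, after multiplication by $\phi'(v)$, the vector field in $(a,w,v)$ is smooth and its $v$-component is $\dot G$.

## 3 Time Scale of the Stick-Slip Dynamics

Fix $V\in(v_1,v_2)$ and let $\varepsilon\to0$. The spool then oscillates on the time scale $\varepsilon$, while the force evolves on the time scale one.

Consider one *stage*, with entry velocity $v_e$ and fold velocity $v_f$. The pair $(v_e,v_f)$ is $(v_0,v_1)$ for stick and $(v_3,v_2)$ for slip. Put $G_e=\phi(v_e)$ and $G_f=\phi(v_f)$. Let $\psi$ be the inverse of $\phi$ on the branch, extended by the constant $v_f$ beyond $G_f$. With the integrable weight $q(F)=|F-G_f|^{-1/2}$, we have

$$
|\psi'(F)|\le Cq(F),\qquad |\psi(G)-\psi(F)|\le C\min\{|G-F|\,q(F),\ |G-F|^{1/2}\}. \tag{4}
$$

To see this, note that $\psi$ is a $C^1$ function of $\sqrt{z_+}$, where $z$ is the signed distance to $G_f$, and that $|\sqrt{z_+}-\sqrt{z'_+}|\le|z-z'|/\sqrt{|z'|}$.

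Put $\Omega(F)=\sqrt{\sigma F}$ and $D(F)=K_0(F)(V-\psi(F))$. The function $D$ has no zero near $[G_-,G_+]$. Define

$$
\Theta(F)=\int_{G_f}^F\frac{\Omega}{D}\,dF,\qquad 
\Lambda(F)=\Big(\frac F{G_e}\Big)^{1/4}\exp\Big(-\int_{G_e}^F\frac{\Omega^2\psi'}{2D}\,dF\Big),
$$

$$
Z=w-\psi(F)+i\,\Omega(F)\,a/\varepsilon,\qquad \zeta=Z\,e^{-i\Theta(F)/\varepsilon}/\Lambda(F). \tag{5}
$$

Let $\Sigma$ be the section $F=(G_-+G_+)/2$ of the stick branch. On $\Sigma$, $\zeta$ is an affine coordinate for $(a,w)$. Solutions below start at the entry of a stage or on $\Sigma$, with $Z$ in a fixed bounded set. All $o(1)$ terms are uniform on that set.

**Lemma 1.** *For small $\varepsilon$ the solution reaches the fold. Up to and including that moment, $\dot F=D(F)+o(1)$, and $\zeta$ differs from its initial value by $o(1)$.*

*Proof.* Put $e=\psi(G)-\psi(F)$, so that $w-v=\operatorname{Re}Z-e$. While $Z$ is bounded, $|G-F|\le C\varepsilon|Z|$. By (4), $|e|\le C\varepsilon|Z|q(F)$ and $e=O(\sqrt\varepsilon)$. Equations (2) give

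$$
\dot F=K\,[V-\psi(F)-e+s(a)(\operatorname{Re}Z-e)]=D(F)+O(|e|+\varepsilon),
$$

$$
\dot Z=\frac{i\Omega}{\varepsilon}(Z-e)+\dot F\Big(\frac{i\operatorname{Im}Z}{2F}-\psi'(F)\Big)+O(\varepsilon). \tag{6}
$$

Thus $F$ can serve as the independent variable. The term $i\Omega Z/\varepsilon$ does not change $|Z|$, so

$$\big|\,d|Z|/dF\,\big|\le C(1+|Z|)\,q(F).$$

For small $\varepsilon$, this $C$ is independent of the assumed bound on $Z$. Gronwall's inequality and continuation therefore bound $Z$ throughout the stage. Since $F$ is monotone with speed bounded below, the fold is reached, at $F=G_f+O(\varepsilon)$.

From (6), $d\zeta/dF=\Lambda^{-1}e^{-i\Theta/\varepsilon}\mathcal N_\varepsilon(F,Z)$, where

$$
\mathcal N_\varepsilon=\frac{i\Omega}{\varepsilon}\Big(\frac1{\dot F}-\frac1D\Big)Z-\frac{i\Omega e}{\varepsilon\dot F}-\psi'+\frac{i\operatorname{Im}Z}{2F}-\frac{\Lambda'}{\Lambda}Z+O(\varepsilon). \tag{7}
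$$

The preceding bounds give $|\mathcal N_\varepsilon|\le Cq(F)$. On compact intervals avoiding $G_f$, we have $e/\varepsilon\to\psi'\Omega\operatorname{Im}Z$. On such intervals $\mathcal N_\varepsilon$ converges, together with its $Z$-derivative, to

$$
\mathcal N_0=\frac{iK_0}{D^2}\big(\Omega^2\psi'\operatorname{Im}Z-\sigma\operatorname{Re}Z\operatorname{Im}Z\big)Z-\psi'-\frac{\Lambda'}{\Lambda}\bar Z. \tag{8}
$$

The monomials $Z^j\bar Z^n$ in (8) have $j-n\in\{-1,0,2,3\}$. Each therefore contributes to $d\zeta/dF$ a term with the nonconstant factor $e^{i(j-n-1)\Theta/\varepsilon}$.

Take any sequence of solutions with $\varepsilon\to0$, and extend the functions $\zeta(F)$ by constants outside their intervals. They are equicontinuous because $q$ is integrable, so a subsequence converges uniformly. Integrate the equation for $\zeta$ over a compact interval strictly between the starting value and $G_f$. Since $\Theta'\neq0$, each term tends to zero by the Riemann–Lebesgue lemma. The limit function is thus constant, which proves the claim. ∎

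The oscillation also decides when the jump occurs. For $c\in\mathbb R$ and $W\in\mathbb C$, let $\xi_*$ be the smallest zero of

$$h_W(\xi)=\xi+c\operatorname{Im}(We^{i\xi}),$$

and put $E_c(W)=We^{i\xi_*}$. Call $W$ *regular* if $h_W'(\xi_*)=1+c\operatorname{Re}E_c(W)>0$, and *grazing* otherwise. The regular points form an open set on which $E_c$ is smooth, jointly with $c$. Set

$$c_j=\frac{\gamma(v_j)}{V-v_j},\qquad j=0,1,2,3 .$$

At the two ends of a jump we use $Z=w-v+i\Omega(\phi(v))a/\varepsilon$. This differs from (5) by $o(1)$.

**Lemma 2.** *Let $\zeta_0$ be the initial value of $\zeta$. Put $W=\Lambda(G_f)\zeta_0$ and $c=c_f$.*

*(a) At the fold, $Z=We^{i\xi}+o(1)$, where $h_W(\xi)=o(1)$ and $h_W(\xi')\le o(1)$ for all $\xi'\le\xi$.*

*(b) If $W$ ranges over a compact set of regular points, the jump is transversal. The value of $Z$ at the fold is then $E_c(W)+o(1)$ in $C^1$.*

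*Proof.* The fold can be met only when $\xi:=\Theta(F)/\varepsilon$ is bounded, and $\xi$ increases with time. For bounded $\xi$, with $D$ and $\Omega$ evaluated at $G_f$, Lemma 1 gives

$$
G-G_f=(F-G_f)+sF=\frac{\varepsilon D}{\Omega}\big(h_W(\xi)+o(1)\big),\qquad 
\dot G=D\big(h_W'(\xi)+o(1)\big). \tag{9}
$$

Before the jump, $(G-G_f)/D<0$. This proves (a). For regular $W$ it forces $\xi=\xi_*+o(1)$ and $\dot G\neq0$ at the fold.

It remains to treat derivatives. Let $F^\sharp$ be the value of $F$ at the jump. We claim that along the stage

$$|G-G_f|\ge|F-F^\sharp|/C .$$

For large $|\xi|$ this follows from $|G-F|=O(\varepsilon)$. Near $\xi_*$ it follows from the second formula in (9). On the remaining bounded range it follows from the first formula, since $h_W<0$ there. Consequently $|\psi'(G)|\le C|F-F^\sharp|^{-1/2}$.

At fixed $F$, the $Z$-derivatives of $e$ and $\dot F$ are $O(\varepsilon(1+|\psi'(G)|))$. Hence (7) gives

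$$\|D_Z\mathcal N_\varepsilon\|\le C\big(q(F)+|F-F^\sharp|^{-1/2}\big),$$

and the right side is uniformly integrable. A variation $\hat\zeta$ at fixed $F$ is therefore bounded and equicontinuous. The linearizations of the monomials in (8) carry the same oscillating factors as before. The argument of Lemma 1 shows that $\hat\zeta$ is constant up to $o(1)$.

Let $\hat Z=\Lambda e^{i\xi}\hat\zeta$ be the corresponding variation of $Z$ at the fold. It changes $G$ by $\varepsilon\Omega(\operatorname{Im}\hat Z+o(1))$, and so changes the jump time by $-\varepsilon\Omega(\operatorname{Im}\hat Z+o(1))/\dot G$. This formula is valid on level sets of $G$ just before the fold. It passes to the limit by the smoothness noted in Section 2.2. The velocity of $w+i\Omega(G_f)a/\varepsilon$ is $(i\Omega Z+o(1))/\varepsilon$. The total variation at the jump is therefore

$$\hat Z-\frac{icZ\operatorname{Im}\hat Z}{1+c\operatorname{Re}Z}+o(1).$$

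Implicit differentiation of $h_W(\xi_*)=0$ gives the same expression for the derivative of $E_c$. ∎

## 4 Homogenization of the Stick-Slip Cycle

Use the subscript $-$ for stick and $+$ for slip. The damping factor $\Lambda(G_f)$ and the accumulated phase $-\Theta(G_e)$ of a stage are

$$
\lambda_\pm=\Big(\frac{G_f}{G_e}\Big)^{1/4}\exp\Big(-\frac12\int_{v_e}^{v_f}\frac{\gamma(v)\,dv}{V-v}\Big),\qquad 
\Theta_\pm=\int_{v_e}^{v_f}\frac{\sqrt{\sigma\phi}\;\phi'\,dv}{K_0(\phi)(V-v)}>0. \tag{10}
$$

Let $T(V)$ be the sum over both stages of $\int_{v_e}^{v_f}\phi'\,dv/(K_0(\phi)(V-v))$. Put

$$\Delta_1=v_3-v_1,\qquad \Delta_2=v_2-v_0,\qquad S_c(Z)=Ze^{ic\operatorname{Im}Z}.$$

For angles $\theta_\pm$, define the *homogenized map* $P$ by

$$
P(\zeta)=e^{i\theta_-}H\big(E_{c_1}(\lambda_-\zeta)\big),\qquad 
H(Z)=S_{c_0}\Big(E_{c_2}\big(\lambda_+e^{i\theta_+}S_{c_3}(Z-\Delta_1)\big)+\Delta_2\Big). \tag{11}
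$$

Call $(\theta_-,\theta_+,\zeta)$ regular if the arguments of $E_{c_1}$ and $E_{c_2}$ are regular. Let $P_\varepsilon$ be the return map of the DAE to $\Sigma$.

**Theorem 2.** *Let $V\in(v_1,v_2)$ and $\theta_\pm=\Theta_\pm/\varepsilon \bmod 2\pi$. Uniformly for $(\theta_-,\theta_+,\zeta)$ in a compact regular set,*

$$|P_\varepsilon-P|+\|DP_\varepsilon-DP\|\to0\qquad(\varepsilon\to0).$$

*Both jumps are transversal, and the return time tends to $T(V)$.*

*Proof.* At the entry of a stage, $F=G_e/(1+s(a))$. Therefore

$$\Theta(F)/\varepsilon=-\Theta_\pm/\varepsilon-c_e\operatorname{Im}Z+o(1),\qquad \zeta=e^{i\theta_\pm}S_{c_e}(Z)+o(1),$$

both in $C^1$ as functions of $Z$. The entry value of $F$ varies by $O(\varepsilon)$ in $C^1$, and $d\zeta/dF$ is bounded there. Passing to variations at fixed $F$ thus costs only $O(\varepsilon)$.

Lemmas 1 and 2 carry $\zeta$ and its variations to the next fold, or to $\Sigma$. The two jumps leave $a$ and $w$ unchanged, so they act exactly as $Z\mapsto Z-\Delta_1$ and $Z\mapsto Z+\Delta_2$. Composing these maps gives (11). The return time is $\int dF/\dot F$, which converges by Lemma 1. ∎

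## 5 The Stick-Slip Dynamics near Onset

Now let $V=v_1+\eta$ with $\eta>0$ small. We impose the nondegeneracy condition

$$
\gamma(v_2)(v_2-v_0)\ne v_2-v_1. \tag{12}
$$

For a given law and geometry, it excludes at most two values of $k$.

Write $\lambda=\lambda_-$, $\rho=c_1\lambda$ and $A=\lambda\sqrt{1+\rho}$. We have $c_1=\delta/\eta$, and the integral defining $\lambda_-$ in (10) equals $\delta\log(1/\eta)+O(1)$. Hence $\lambda\asymp\eta^{\delta/2}$ and $\rho\asymp\eta^{\delta/2-1}$. In particular

$$
A\asymp\eta^{-(2-3\delta)/4}\to\infty\quad\text{if }\delta<\tfrac23,\qquad A\to0\quad\text{if }\delta>\tfrac23. \tag{13}
$$

The constants in $H$ depend smoothly on $V$ up to $V=v_1$. The period $T(V)$ has a finite positive limit there, because $\phi'(v_1)=0$.

### 5.1 The homogenized map

**Lemma 3.** *There is a set $\mathcal E$ of at most three angles with the following property. Given $\beta>0$, suppose that $\operatorname{dist}(\theta_+,\mathcal E)\ge\beta$ and $\eta$ is small. Then the slip exit is regular and $H$ is uniformly $C^2$ on a fixed disc about $0$. On that disc $|H|\ge1/C$, and*

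$$b:=\frac{\partial|H|}{\partial\operatorname{Re}Z}(0)\quad\text{satisfies}\quad|b|\ge1/C .$$

*Proof.* Take $V=v_1$ and real $Z$. The argument of $E_{c_2}$ is $-ne^{i\theta_+}$, where $n=\lambda_+(\Delta_1-Z)$. Its image is $ne^{i\chi}$, where

$$\chi+c_2n\sin\chi\equiv\theta_++\pi\pmod{2\pi}.$$

A first crossing with zero slope can occur only at a local maximum or a stationary inflection of the left side. This excludes at most one $\theta_+$.

For the other angles, differentiate $|H|^2=n^2+2n\Delta_2\cos\chi+\Delta_2^2$ to obtain

$$\frac12\frac{d|H|^2}{dn}=\frac{n(1+c_2\Delta_2)+(\Delta_2+c_2n^2)\cos\chi}{1+c_2n\cos\chi}.$$

By (12), $1+c_2\Delta_2\ne0$. At $Z=0$ the numerator therefore vanishes for at most two values of $\chi$, each of which determines $\theta_+$. Where it does not vanish, $H(0)\neq0$ and $b\ne0$. Compactness and continuity in $V$ give the uniform bounds. ∎

Fix $\beta$ and such a $\theta_+$. Constants below may depend on $\beta$, but not on $\eta$ or $\theta_\pm$.

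Write $\zeta=re^{i\vartheta}$ and $P(\zeta)=r'e^{i\vartheta'}$. The contraction principle gives $r_*=|H(0)|+O(\lambda)$ with $r_*=|H(i\lambda r_*)|$. Put $\vartheta_*=\theta_-+\arg H(0)$ and

$$\mathcal U=\{|r-r_*|\le r_*/2,\ |\vartheta-\vartheta_*|\le1\}.$$

Since $|E_{c_1}(\lambda\zeta)|=\lambda r$, the map $P$ sends any fixed bounded set to within $O(\lambda)$ of $r_*e^{i\vartheta_*}$. In particular, $P(\mathcal U)\subset\mathcal U$ for small $\eta$. Set

$$\mu=\rho r,\qquad \Psi=\rho r-\vartheta+\frac\pi2,\qquad g_\mu(y)=y+\mu(1-\cos y),$$

and let $\Psi_*$ be the value of $\Psi$ at $(r_*,\vartheta_*)$. Finally, put

$$\kappa(\mu)=g_\mu(-\arcsin(1/\mu))\ \ (\mu\ge1),\qquad \kappa(\mu)=\mu-\pi/2\ \ (\mu<1).$$

The function $\kappa$ is $1$-Lipschitz. As $\mu\to\infty$, $\kappa\to0$ and $\kappa'=O(\mu^{-2})$.

**Lemma 4.** *Let $\zeta\in\mathcal U$, and let $y$ be the largest root of $g_\mu(y)=\Psi$. Then $Z_1:=E_{c_1}(\lambda\zeta)=i\lambda re^{-iy}$, and*

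$$
1-\cos y\le\frac C{1+\rho}, \tag{14}
$$

$$
r'-r_*=(b+O(\lambda))\lambda r\sin y+O\Big(\lambda|r-r_*|+\frac\lambda{1+\rho}\Big),\qquad \vartheta'-\vartheta_*=O(\lambda). \tag{15}
$$

*For fixed $\eta$, (15) also holds for $P_\varepsilon$ on all of $\mathcal U$, up to $o(1)$ as $\varepsilon\to0$, with some $y$ satisfying (14).*

*Grazing requires $\Psi-\kappa(\mu)\in2\pi\mathbb Z$. If $\operatorname{dist}(\Psi-\kappa(\mu),2\pi\mathbb Z)\ge\beta/2$, then $g_\mu'(y)\ge\sqrt{1+\rho}/C$.*

*Proof.* The substitution $\xi=\pi/2-\vartheta-y$ gives $h_{\lambda\zeta}(\xi)=\Psi-g_\mu(y)$, and hence the formula for $Z_1$.

Let $\tilde y$ be the least multiple of $2\pi$ with $\tilde y\ge y$. Then $\tilde y=g_\mu(\tilde y)\ge g_\mu(y)$, so $\mu(1-\cos y)\le2\pi$. This proves (14). Expanding $|H|$ between $i\lambda r_*$ and $Z_1=\lambda r(\sin y+i\cos y)$ gives (15). For $P_\varepsilon$, Lemma 2(a) gives the same inequalities up to $o(1)$, and the slip stage is regular by Lemma 3.

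A largest root with $g_\mu'(y)=0$ must have $\mu\ge1$ and $y\equiv-\arcsin(1/\mu)$. This is the grazing condition. For bounded $\mu$, the last assertion follows by compactness.

For large $\mu$, shift $\Psi$ by a multiple of $2\pi$ into $[\kappa+\beta/2,\ \kappa+2\pi-\beta/2]$, so that $\Psi\ge\beta/4$. On $[\pi,\infty)$ we have $g_\mu\ge\kappa+2\pi>\Psi$. Thus $y\in(0,\pi)$ and $y\asymp\mu^{-1/2}$. It follows that $g'_\mu(y)=1+\mu\sin y\ge\sqrt\mu/C$. ∎

At regular points, differentiation gives

$$
g_\mu'(y)\,dy=\rho\cos y\,dr-d\vartheta=d\Psi-\rho(1-\cos y)\,dr,\qquad 
dZ_1=\lambda e^{-iy}(i\,dr+r\,dy). \tag{16}
$$

**Lemma 5.** *Let $\delta<2/3$ and let $\eta$ be small. At every regular point of $\mathcal U$, $DP$ maps the cone $|d\vartheta|\le|d\Psi|$ strictly into itself and multiplies $|d\Psi|$ by at least $A/C$. Almost every $\zeta\in\mathcal U$ has a regular forward orbit under $P$, with*

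$$\liminf_{n\to\infty}\frac1n\log\|DP^n(\zeta)\|\ge\log(A/C).$$

*Proof.* Here $\rho\to\infty$. In the cone, $|dr|\le2|d\Psi|/\rho$. By (14) and (16),

$$g_\mu'(y)\,dy=(1+O(1/\rho))\,d\Psi,\qquad 0<g_\mu'(y)\le C\sqrt\rho .$$

Hence $|dy|\ge|d\Psi|/(C\sqrt\rho)$, and $dZ_1=(1+o(1))\lambda r\,dy$ as $\eta\to0$. It follows that

$$d\Psi'=(b+o(1))\rho\lambda r\,dy,\qquad d\vartheta'=O(\lambda|dy|).$$

This proves the cone statements.

Along a curve tangent to the cones, $\Psi-\kappa(\mu)$ is strictly monotone, so the grazing points on it are isolated. Apply this inductively to a segment $\vartheta=\text{const}$ and to the images of its regular pieces. Only countably many points of the segment ever graze. Fubini's theorem completes the proof. ∎

**Lemma 6.** *Let $\delta<2/3$ and let $\eta$ be small. There are $N\ge A/C$ disjoint rectangles of regular points,*

$$Q_n=\{2\pi n+1\le\Psi\le2\pi n+3,\ |\vartheta-\vartheta_*|\le1\}\subset\mathcal U,$$

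*on which $|\vartheta'-\vartheta_*|<1/2$. The map $P$ sends the two $\Psi$-faces of each $Q_n$ to opposite sides of an interval containing the $\Psi$-ranges of all the rectangles, with margin at least one.*

*Proof.* Put $M=Ab\sqrt{2r_*}$. Take those $n$ for which $[2\pi n+1,2\pi n+3]$ lies between $\Psi_*+1.1M$ and $\Psi_*+1.6M$. There are at least $A/C$ of them, and on their rectangles $|r-r_*|\le CA/\rho\to0$.

Let $z=\Psi-2\pi n\in[1,3]$. Since $g_\mu(y)\ge y$, the largest root of $g_\mu(y)=z$ lies in $(0,\pi)$. It is regular, and $y=(1+o(1))\sqrt{2z/(\rho r_*)}$. Then (15) gives

$$\Psi'-\Psi_*=M(\sqrt z+o(1)),\qquad \vartheta'-\vartheta_*=O(\lambda).$$

The faces have $\sqrt z=1<1.1$ and $\sqrt z=\sqrt3>1.6$, and $|M|\to\infty$. ∎

### 5.2 The threshold for chaos

The preceding lemmas now transfer to the DAE.

**Theorem 3.** *Suppose that Assumption A and (12) hold and that $\delta\neq2/3$. Fix $\beta>0$ and $r_0>0$. There are $C,\eta_0>0$ such that, for every $\eta\in(0,\eta_0)$, there is $\varepsilon_0>0$ with the following property. Let $V=v_1+\eta$, $0<\varepsilon<\varepsilon_0$ and $\theta_\pm=\Theta_\pm/\varepsilon$, and assume $\operatorname{dist}(\theta_+,\mathcal E)\ge\beta$.*

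*(a) If $\delta<2/3$, the return map of (1) has a compact forward invariant set $X$ on which it is semiconjugate to the full one-sided shift on*

$$N\ge C^{-1}\eta^{-(2-3\delta)/4}$$

*symbols. Every periodic sequence is realized by a periodic solution, and all jumps are transversal. The topological entropy on $X$ and the largest Lyapunov exponent of every orbit in $X$, both per cycle, are at least*

$$\frac{2-3\delta}{4}\log\frac1\eta-C .$$

*(b) If $\delta>2/3$, assume also that $\operatorname{dist}(\Psi_*-\kappa(\rho r_*),2\pi\mathbb Z)\ge\beta$. This excludes one arc of length $2\beta$ for $\theta_-$. Then all solutions starting on $\Sigma$ with $|\zeta|\le r_0$ are attracted to one exponentially stable periodic orbit, with one stick and one slip per period.*

*Proof.* (a) Fix $\eta$. As $\theta_\pm$ range over the allowed angles, the rectangles of Lemma 6 lie in a compact regular set. By Theorem 2, the strict inequalities of Lemmas 5 and 6 hold for $P_\varepsilon$ on these rectangles when $\varepsilon$ is small.

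Take a periodic word $(n_j)$, with $j$ counted modulo its length. For $(\zeta_j)\in\prod_jQ_{n_j}$, consider the functions

$$\Psi(P_\varepsilon\zeta_j)-\Psi(\zeta_{j+1}),\qquad \vartheta(\zeta_j)-\vartheta(P_\varepsilon\zeta_{j-1}).$$

The first has opposite signs on the two $\Psi$-faces of the $j$th factor. The second has opposite signs on its two $\vartheta$-faces. By the Poincaré–Miranda theorem they have a common zero, which is a periodic orbit with the given itinerary.

Let $X$ consist of the points whose forward orbits stay in $\bigcup Q_n$. It is compact, and its itinerary map is continuous. The image of this map is closed and contains every periodic sequence, so it is the full shift. The entropy is therefore at least $\log N$. The cone estimate bounds the Lyapunov exponents, and (13) converts $A$ to a power of $\eta$.

(b) Use the norm $\|(dr,d\vartheta)\|=(1+\rho)|dr|+|d\vartheta|$, and put $\zeta_*=(r_*,\vartheta_*)$. By Lemmas 1–3, the disc $|\zeta|\le r_0$ enters $\mathcal U$ after one cycle, and $\mathcal U$ is forward invariant. Lemma 4 gives, on all of $\mathcal U$,

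$$\|P_\varepsilon\zeta-\zeta_*\|\le C\lambda\|\zeta-\zeta_*\|+CA+o(1).$$

Choose a closed ball $\mathcal V\subset\mathcal U$ about $\zeta_*$ whose radius is at most $\beta/4$ and independent of $\eta$. Since $\lambda,A\to0$, this ball is forward invariant and absorbs $\mathcal U$ for small $\eta$ and then small $\varepsilon$.

On $\mathcal V$ we have $\operatorname{dist}(\Psi-\kappa(\mu),2\pi\mathbb Z)\ge\beta/2$. Lemma 4 and (16) give

$$|dZ_1|\le C\lambda(1+\rho)^{-1/2}\,\|(dr,d\vartheta)\|,$$

and hence $\|DP\|\le CA\le1/4$. By Theorem 2, $\|DP_\varepsilon\|\le1/2$ for small $\varepsilon$. Since $\mathcal V$ is convex in $(r,\vartheta)$, $P_\varepsilon$ is a contraction of $\mathcal V$. ∎

In (a), the excluded values of $1/\varepsilon$ have density at most $3\beta/\pi$. In (b) they have density at most $4\beta/\pi$ whenever $\Theta_-/\Theta_+$ is irrational, by equidistribution. Since $T(V)$ stays bounded, the rates in (a) also diverge per unit time as $\eta\to0$.

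The law in [1] depends on $V$ as well as on $v$. Smooth dependence of this kind is allowed: take $\eta=V-v_1(V)$ and $\delta=\delta(V)$, and impose the hypotheses at the onset velocity. The proofs use only the asymptotics of $\lambda$ and $\rho$ and the convergence of the remaining constants.

### 5.3 A tape with small mass

Including the kinetic energy of the tape, as in [6], leads to smooth equations of the form

$$
\dot x=\tilde f(x,v),\qquad m\dot v=p(x,v)\,(G-\phi(v))+m\,\tilde p(x,v), \tag{17}
$$

where $p>0$ and $\tilde f=f$ on the constraint. The limit $m\to0$ through a fold is classical [13]. We include the short argument needed here.

We use Tikhonov's theorem [14] in the following form. Suppose the reduced solution stays on a branch with $\phi'>0$ for a compact time interval, and the initial data converge to a point in the basin of that branch. Then $x$ converges uniformly as $m\to0$, and $v$ converges uniformly away from the initial time.

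**Theorem 4.** *Fix parameters as in Theorem 3(a). For all sufficiently small $m>0$, a return map of (17) has a compact forward invariant set semiconjugate to the full shift on the same $N$ symbols. Every periodic sequence is realized by a periodic solution.*

*Proof.* Use the section $F=(G_-+G_+)/2$, with coordinates $(\Psi,\vartheta,v-\psi(G))$. Take the boxes $Q_n\times[-\nu_0,\nu_0]$, with $\nu_0$ small and fixed. We claim that the return map converges uniformly on these boxes to $(P_\varepsilon,0)$. By compactness it suffices to consider convergent initial data. By Tikhonov's theorem, only the jumps need attention.

Consider a transversal jump at $(x_*,v_1)$ at time $t_*$. The other fold is treated in the same way. Choose $\nu>0$ so that $\dot G\ge1/C$ for $|v-v_1|\le\nu$ and $x$ near $x_*$.

Start at time $t_*-t_1$, where $0<t_1\ll\nu^2$. For small $m$ we then have $|v-v_1|<\nu$. During a further time $O(t_1)$, $x$ stays within $O(t_1)$ of $x_*$. Meanwhile $v$ stays in $[v_1-\nu,v_3+\nu]$, since the vector field points inward at both ends.

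While $v\le v_1+\nu$, the quantity $G$ grows at a rate bounded below. It exceeds $G_++t_1$ after a time $O(t_1)$, and from then on $\dot v\ge t_1/(Cm)$. Thus $v$ reaches $v_1+\nu$ by time $t_*+O(t_1)$.

On $[v_1+\nu,v_3-\nu]$, the difference $G-\phi(v)$ has a positive lower bound. This interval is therefore crossed in time $O(m)$. Tikhonov's theorem now applies on the slip branch, from data within $O(t_1)$ of $x_*$. Letting first $m\to0$ and then $t_1\to0$ proves the claim.

The return is transversal, so the return map is continuous on the boxes. The Poincaré–Miranda argument of Theorem 3(a) applies, with the third coordinate treated like $\vartheta$. ∎

## 6 Conclusion

The index of the peeling DAE is at most two, and at a transversal fold the peeling velocity has only a square-root singularity. Exponential sensitivity has another source. Each jump excites the spool, and the phase of the resulting oscillation determines the next jump. Near onset, the competition between this effect and the damping on the stick branch is decided by

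$$\delta=\frac lR\,\frac{kG_+}{(k+G_+)^2}.$$

For $\delta<2/3$ there are horseshoes of unbounded entropy, which do not depend on imposing the jumps externally. For $\delta>2/3$ there is an attracting cycle. For example, $k=900$ N, $l/R\le60$ and $G_+\le9$ N give $\delta<0.6$. The values $k/l=1000$ N/m and $R=0.1$ m of [1], with $G_+\approx280$ N as in [5] and $G_+\ll k$, give $\delta\approx2.8$.

The theorems take $\eta$ small first, then the spool inertia, then the tape mass. They do not cover heavy spools, the excluded phases, or $\delta=2/3$. Chaos for almost every initial condition in a trapping region is proved for the homogenized map. For the DAE itself we prove a horseshoe, and do not claim that it is attracting.
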